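\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cMp}{\mathcal{M}_p}

\begin{document}

\title{Discounted value functions in the Wasserstein spaces:\\ a short proof of the viscosity property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hynd and Kim that infinite horizon value functions on the Wasserstein spaces solve a stationary Hamilton-Jacobi equation in the viscosity sense. One estimate along geodesics yields both continuity and the subsolution property, and a stopping argument yields the supersolution property. We need no estimates on almost minimizing paths and no structure theorem for the tangent space. The proof also gives the optimal range of discount rates.
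\end{abstract}

\section{Introduction}
A basic fact of control theory is that the least discounted action $u(x)$ of a path leaving $x\in\R^d$, for the Lagrangian $\frac1p|\dot\gamma|^p-V(\gamma)$ and a suitable potential $V$, is a viscosity solution of
$$
\delta u+\frac1q|\nabla u|^q+V(x)=0 .
$$
Here $\delta>0$ is the discount rate, and $p,q\in(1,\infty)$ are conjugate exponents. This note concerns the version of this fact in which points are replaced by probability measures.

Let $\cMp$ be the set of Borel probability measures on $\R^d$ with finite $p$th moment. It carries the Wasserstein metric
$$
W_p(\mu,\nu):=\min_{\pi}\left(\iint|x-y|^pd\pi(x,y)\right)^{1/p},
$$
where $\pi$ ranges over the plans with marginals $\mu$ and $\nu$. We write $\Gamma_0(\mu,\nu)$ for the nonempty set of plans attaining the minimum (Section 7.1 of \cite{AGS}). We will use two other standard facts. First, any two measures in $\cMp$ are joined by a constant speed geodesic (Theorem 7.2.2 of \cite{AGS}). Second, a locally absolutely continuous path $\sigma$ has a metric derivative $\|\dot\sigma(t)\|$ for almost every $t$, and $W_p(\sigma(0),\sigma(T))\le\int_0^T\|\dot\sigma(t)\|dt$ (Theorem 1.1.2 of \cite{AGS}).

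Call a locally absolutely continuous path $\sigma:[0,\infty)\to\cMp$ {\it admissible} if $\int_0^\infty e^{-\delta t}\|\dot\sigma(t)\|^pdt<\infty$. Given a potential $\cV:\cMp\to\R$, set
$$
\A_T(\sigma):=\int_0^Te^{-\delta t}\left(\frac1p\|\dot\sigma(t)\|^p-\cV(\sigma(t))\right)dt,\quad 0\le T\le\infty .
$$
The {\it generalized value function} of Hynd and Kim \cite{HK} is
\begin{equation}\label{Value}
\cU(\mu):=\inf\left\{\A_\infty(\sigma):\ \sigma\text{ admissible},\ \sigma(0)=\mu\right\}.
\end{equation}
We prove their main result, Theorem 1.2 of \cite{HK}, in the following form.

\begin{thm}\label{Main}
Let $\cV\in C(\cMp)$, and suppose there are $\varrho\in\cMp$ and $\alpha,\beta\in\R$ with
\begin{equation}\label{Growth}
\cV(\mu)\le\alpha W_p(\mu,\varrho)^p+\beta,\quad\mu\in\cMp .
\end{equation}
If $\delta>0$ satisfies
\begin{equation}\label{Rate}
p\alpha\le(\delta/p)^p,
\end{equation}
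then $\cU$ is finite, continuous, and a viscosity solution (Definition \ref{Visc}) of
\begin{equation}\label{HJE}
\delta\cU+\frac1q\|\nabla\cU\|^q_{L^q(\mu)}+\cV(\mu)=0,\quad\mu\in\cMp .
\end{equation}
\end{thm}

For $\alpha\le0$, every $\delta>0$ is allowed. For $\alpha>0$, condition \eqref{Rate} reads $\delta\ge p(p\alpha)^{1/p}$, while the argument in \cite{HK} requires $\delta>2p(p\alpha)^{1/p}$. Example \ref{Sharp} shows that \eqref{Rate} is optimal. The continuity of $\cV$ is a tacit hypothesis in \cite{HK}: it is absent from the statement there, but it is invoked in the proof (see Proposition 2.7 of \cite{HK}). Example \ref{Discont} shows that the theorem is false without it.

The proof in \cite{HK}, which builds on the finite horizon study \cite{HKfin}, is the only one we know for this statement. Like that proof, ours rests on dynamic programming. It is simpler in three respects.
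\begin{enumerate}
\item[(i)] For the supersolution property, \cite{HK} selects almost minimizing paths, bounds their energy, deduces a H\"older estimate, improves it to a linear estimate, and then takes two limits. We instead stop an arbitrary path when its elapsed time and its displacement add up to a fixed number, and apply Young's inequality once.
\item[(ii)] For the subsolution property, \cite{HK} relies on the description of the tangent space by optimal maps (Theorem 8.5.1 of \cite{AGS}). We move the measure in one explicit direction, which need not come from an optimal map, and use Taylor's formula.
\item[(iii)] Continuity needs no argument of its own. Once $\cU$ is normalized to vanish at the measure under study, it follows from the estimate used for the subsolution property.
\end{enumerate}

The individual devices have precedents. Arguing by contradiction up to an exit time is standard in control theory, for which \cite{FS} is a general reference. The comparison of two plans through a smooth function is used, for $p=2$, to extend subdifferential inequalities to nonoptimal plans; see Ambrosio and Gangbo \cite{AG}, Gangbo and Tudorascu \cite{GT}, and Proposition 2.6 of \cite{LBD}. Lemma \ref{Finite} is the Hardy type computation of Lemma 2.1 in \cite{HK}, with the boundary term retained. The notion of solution is due to Gangbo, Nguyen and Tudorascu \cite{GNT}. There is also a theory in general metric spaces, based on local slopes, which addresses uniqueness as well; see \cite{AF,GS,LW}. It uses different notions of solution, and we do not draw on its results.

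Section \ref{PropSec} treats the finiteness and continuity of $\cU$. Section \ref{HJSec} recalls the definition of viscosity solution, proves Theorem \ref{Main}, and ends with the two examples.

\section{Basic properties}\label{PropSec}
The hypotheses of Theorem \ref{Main} are in force throughout this section. We begin by checking that $\cU$ is finite, which is the only step that uses \eqref{Growth} and \eqref{Rate}.

\begin{lem}\label{Finite}
The action $\A_\infty(\sigma)$ of each admissible path is well defined in $(-\infty,\infty]$, and $\cU$ is real valued.
\end{lem}

\begin{proof}
Let $\sigma$ be admissible with $\sigma(0)=\mu$, and put
$$
m(t):=\frac{\delta}{p}\left(W_p(\mu,\varrho)+\int_0^t\|\dot\sigma(\tau)\|d\tau\right).
$$
By \eqref{Growth} and \eqref{Rate}, $\cV(\sigma(t))\le\frac1pm(t)^p+\beta$. Young's inequality $m^{p-1}\|\dot\sigma\|\le\frac1p\|\dot\sigma\|^p+\frac1qm^p$ gives, for almost every $t$,
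$$
\frac1\delta\frac{d}{dt}\left(e^{-\delta t}m^p\right)=e^{-\delta t}\left(m^{p-1}\|\dot\sigma\|-m^p\right)\le\frac1pe^{-\delta t}\left(\|\dot\sigma\|^p-m^p\right).
$$
Integrate over $[0,T]$, discard the nonnegative boundary term at $T$, and let $T\to\infty$ to get
$$
\frac1p\int_0^\infty e^{-\delta t}m^pdt\le\frac1p\int_0^\infty e^{-\delta t}\|\dot\sigma\|^pdt+\frac{m(0)^p}{\delta}<\infty .
$$
So the positive part of $e^{-\delta t}\cV(\sigma(t))$ is integrable, and $\A_\infty(\sigma)\ge-(\beta+m(0)^p)/\delta$. This bound depends on $\sigma$ only through $\mu$, so $\cU(\mu)>-\infty$. The constant path shows that $\cU(\mu)\le-\cV(\mu)/\delta$.
\end{proof}

We will use dynamic programming in the following form.

\begin{lem}\label{DPLem}
If $\sigma$ is admissible and $0\le T<\infty$, then
\begin{equation}\label{DP}
\cU(\sigma(0))\le\A_T(\sigma)+e^{-\delta T}\cU(\sigma(T))\le\A_\infty(\sigma).
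\end{equation}
\end{lem}

\begin{proof}
We have $\A_\infty(\sigma)=\A_T(\sigma)+e^{-\delta T}\A_\infty(\sigma(T+\cdot))$, and the tail $\sigma(T+\cdot)$ may be exchanged for any admissible path leaving $\sigma(T)$. Hence the middle term of \eqref{DP} is the infimum of $\A_\infty$ over the admissible paths that agree with $\sigma$ on $[0,T]$. Both inequalities follow.
\end{proof}

\begin{rem}\label{Normal}
Replacing $\cV$ by $\cV+\delta c$, for a constant $c$, replaces $\cU$ by $\cU-c$. This affects neither $\alpha$, nor the increments of $\cU$, nor the function $\delta\cU+\cV$. So when we work at a fixed measure $\mu$, we may assume that $\cU(\mu)=0$.
\end{rem}

\begin{prop}\label{Local}
Suppose $\cU(\mu)=0$, and fix $s\ge0$. Then, as $h\to0^+$,
\begin{equation}\label{Key}
\sup_{W_p(\mu,\nu)\le sh}|\cU(\nu)|\le h\left(\frac{s^p}{p}-\cV(\mu)\right)+o(h).
\end{equation}
\end{prop}

\begin{proof}
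Let $W_p(\mu,\nu)\le sh$. Consider the two paths that traverse a geodesic between $\mu$ and $\nu$ during $[0,h]$, one in each direction, and are constant afterwards. Each has speed at most $s$ and stays within distance $sh$ of $\mu$. So for each of them, $\A_h$ is at most
$$
B(h):=\left(\frac{s^p}{p}-\inf_{W_p(\mu,\cdot)\le sh}\cV\right)\int_0^he^{-\delta t}dt=h\left(\frac{s^p}{p}-\cV(\mu)\right)+o(h),
$$
where the expansion holds because $\cV$ is continuous at $\mu$. The first inequality in \eqref{DP}, applied to the two paths, gives
$$
0\le B(h)+e^{-\delta h}\cU(\nu)\quad\text{and}\quad\cU(\nu)\le B(h).
$$
Since $e^{\delta h}B(h)=B(h)+o(h)$, this proves \eqref{Key}.
\end{proof}

The case $s=1$ shows that $\cU$ is continuous at $\mu$. By Remark \ref{Normal}, it follows that $\cU\in C(\cMp)$.

\section{Hamilton-Jacobi equations}\label{HJSec}
We now recall Definitions 5.1 and 5.2 of \cite{HK}. They involve the {\it cotangent space}
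$$
\mathrm{CoTan}_\mu\cMp:=\overline{\{\nabla\psi:\psi\in C_c^\infty(\R^d)\}}^{L^q(\mu)} .
$$

\begin{defn}
The {\it superdifferential} $\nabla^+\cU(\mu)$ is the set of $\xi\in\mathrm{CoTan}_\mu\cMp$ such that, as $\nu\to\mu$,
$$
\cU(\nu)-\cU(\mu)\le\inf_{\pi\in\Gamma_0(\mu,\nu)}\iint\xi(x)\cdot(y-x)d\pi(x,y)+o(W_p(\mu,\nu)).
$$
The {\it subdifferential} $\nabla^-\cU(\mu)$ is defined in the same way, with $\ge$ and $\sup$ in place of $\le$ and $\inf$.
\end{defn}

\begin{defn}\label{Visc}
A function $\cU\in C(\cMp)$ is a {\it viscosity solution} of \eqref{HJE} if, at every $\mu\in\cMp$, it has the subsolution property
\begin{equation}\label{Sub}
\delta\cU(\mu)+\frac1q\|\xi\|^q_{L^q(\mu)}+\cV(\mu)\le0\quad\text{for all }\xi\in\nabla^+\cU(\mu)
\end{equation}
and the supersolution property
\begin{equation}\label{Super}
\delta\cU(\mu)+\frac1q\|\xi\|^q_{L^q(\mu)}+\cV(\mu)\ge0\quad\text{for all }\xi\in\nabla^-\cU(\mu).
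\end{equation}
\end{defn}

\begin{proof} (of Theorem \ref{Main})
We know from Section \ref{PropSec} that $\cU$ is finite and continuous. Fix $\mu\in\cMp$. By Remark \ref{Normal}, we may assume $\cU(\mu)=0$.

\medskip
1. Let $\xi\in\nabla^+\cU(\mu)$. Put $v:=-|\xi|^{q-2}\xi$, with $v=0$ where $\xi=0$, and $s:=\|v\|_{L^p(\mu)}$. Then
$$
s^p=\|\xi\|^q_{L^q(\mu)}=-\int\xi\cdot v\,d\mu .
$$
For $h>0$ let $\nu_h:=(\id+hv)_\#\mu$. We compare two plans from $\mu$ to $\nu_h$: the plan $\gamma_h:=(\id,\id+hv)_\#\mu$, and any $\pi_h\in\Gamma_0(\mu,\nu_h)$. The $L^p$ norm of $y-x$ equals $sh$ for $\gamma_h$, so it is at most $sh$ for $\pi_h$. In particular, $W_p(\mu,\nu_h)\le sh$.

Let $\psi\in C_c^\infty(\R^d)$ and $\kappa:=\min\{p,2\}>1$. As $\nabla\psi$ is bounded and Lipschitz, there is $C=C(\psi)$ with
$$
|\psi(y)-\psi(x)-\nabla\psi(x)\cdot(y-x)|\le C|y-x|^\kappa,\quad x,y\in\R^d .
$$
By H\"older's inequality, both $\pi=\gamma_h$ and $\pi=\pi_h$ therefore satisfy
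$$
\left|\iint\xi(x)\cdot(y-x)d\pi-\int\psi\,d(\nu_h-\mu)\right|\le sh\|\xi-\nabla\psi\|_{L^q(\mu)}+C(sh)^\kappa .
$$
The second integral does not depend on the plan, and the first equals $-hs^p$ for $\pi=\gamma_h$. Thus
$$
\limsup_{h\to0^+}\left|\frac1h\iint\xi(x)\cdot(y-x)d\pi_h+s^p\right|\le2s\|\xi-\nabla\psi\|_{L^q(\mu)} .
$$
The right side can be made arbitrarily small, because $\xi\in\mathrm{CoTan}_\mu\cMp$. The definition of $\nabla^+\cU(\mu)$ now gives
$$
\cU(\nu_h)\le-hs^p+o(h).
$$
Comparing with \eqref{Key}, we find $s^p\le\frac1ps^p-\cV(\mu)$. This is \eqref{Sub}.

\medskip
2. Let $\xi\in\nabla^-\cU(\mu)$. By H\"older's inequality,
$$
\cU(\nu)\ge-\|\xi\|_{L^q(\mu)}W_p(\mu,\nu)+o(W_p(\mu,\nu))
$$
as $\nu\to\mu$. Suppose that \eqref{Super} fails for $\xi$. Choose $\epsilon>0$ so small that $k:=\|\xi\|_{L^q(\mu)}+2\epsilon$ satisfies $\frac1qk^q+\cV(\mu)<-\epsilon$. Then there is $r>0$ such that
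\begin{equation}\label{Ball}
\frac1qk^q+\cV(\nu)\le-\epsilon\quad\text{and}\quad\cU(\nu)\ge(\epsilon-k)W_p(\mu,\nu)\quad\text{whenever }W_p(\mu,\nu)\le r .
\end{equation}

Let $\sigma$ be any admissible path with $\sigma(0)=\mu$. The continuous function $t\mapsto t+W_p(\mu,\sigma(t))$ first reaches the value $r$ at some time $T\le r$. Write $D:=W_p(\mu,\sigma(T))$, so that $T+D=r$. On $[0,T]$ the path stays in the ball where \eqref{Ball} holds, so Young's inequality gives
$$
\frac1p\|\dot\sigma\|^p-\cV(\sigma)\ge k\|\dot\sigma\|-\frac1qk^q-\cV(\sigma)\ge k\|\dot\sigma\|+\epsilon
$$
almost everywhere on $[0,T]$. The right side is positive, and so $\A_T(\sigma)\ge e^{-\delta T}(kD+\epsilon T)$. By the second inequality in \eqref{DP} and by \eqref{Ball},
$$
\A_\infty(\sigma)\ge e^{-\delta T}\big(kD+\epsilon T+(\epsilon-k)D\big)=\epsilon re^{-\delta T}\ge\epsilon re^{-\delta r}.
$$
The last quantity is positive and independent of $\sigma$. This contradicts $\cU(\mu)=0$ and proves \eqref{Super}.
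\end{proof}

We finish by showing that \eqref{Rate} cannot be weakened, and that the continuity of $\cV$ cannot be dropped.

\begin{ex}\label{Sharp}
Let $\varrho$ be the point mass at the origin, let $\cV=\alpha W_p(\cdot,\varrho)^p$, and suppose $p\alpha>(\delta/p)^p$. Fix a unit vector $z\in\R^d$. For $0<b<\delta/p$, let $\sigma(t)$ be the point mass at $e^{bt}z$. This path is admissible, and
$$
\A_\infty(\sigma)=\frac{b^p/p-\alpha}{\delta-pb}\longrightarrow-\infty\quad\text{as }b\uparrow\delta/p .
$$
Hence $\cU=-\infty$ at the point mass at $z$.
\end{ex}

\begin{ex}\label{Discont}
Let $\cV=-1$ at one measure $\mu_0$ and $\cV=0$ elsewhere, so that \eqref{Growth} holds with $\alpha=\beta=0$. Every action is nonnegative, and translating a measure along a line at constant speed $s>0$ has action $s^p/(p\delta)$. Thus $\cU\equiv0$ for every $\delta>0$, and \eqref{Super} fails at $\mu_0$ for $\xi=0$.
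\end{ex}

\end{document}
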